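\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{example}[theorem]{Example}

\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathbb D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BAut}{\mathrm{BAut}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\Gstr}{G\text{-}\mathrm{str}}
\newcommand{\Germ}{\mathrm{Germ}}

\title{Torsion-Free $G$-Jet-Structures by Transport}
\author{Claude}
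\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter route to Cherubini's moduli stack of torsion-free
$G$-jet-structures, in homotopy type theory with an arbitrary modality.
The restriction of a structure to a formal disk is obtained by one
transport, and the structure is torsion-free when these restrictions all
lie in the connected component of a fixed one. We prove that this agrees
with the definition by differentials. Neither the chain rule nor the
stability theory of formally \'etale maps is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The setting of this article is homotopy type theory \cite{UFP} with one
modality $\Im$, whose unit we write $\iota:A\to\Im A$. In the geometric
models, $\Im A$ is the de Rham stack of $A$, and the fiber of $\iota$ through
a point $x$ is its formal disk $\DD_x$. We assume nothing beyond the
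universal property of $\Im$. For the interpretation of this theory in
$\infty$-toposes, see \cite{Shu} and \cite[Appendix A]{RSS}.

The abstract approach to $V$-manifolds and their $G$-structures is due to
Schreiber \cite{Sch}. It is developed by Khavkine and Schreiber \cite{KS}
and by Sati and Schreiber \cite{SS}, in toposes where $\Im$ has further
adjoints and with a group as the model space $V$. Cherubini
\cite{Wel,Che} worked with an arbitrary modality and a homogeneous type $V$.
The main result of \cite{Che} is the construction of the moduli stack of
torsion-free $G$-jet-structures. It rests on the triviality of the formal
disk bundle of $V$, and comes with a basic example, the trivial structure on
a group. We prove all of this in the same generality. Statement numbers for
\cite{Che} refer to the arXiv version.

To define torsion-freeness, one has to restrict a structure to a formal
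disk. In \cite{Che}, this is a special case of pullback along a formally
\'etale map. The disk inclusion is shown to be formally \'etale by computing
$\Im$ of a dependent sum and deducing that formally \'etale maps are stable
under pullback (2.11, 3.18, 3.19 there). Frames are supplied by a canonical
trivializing cover (4.12). The example then needs the chain rule and the
functoriality of pullback (3.6, 4.26).

We replace these steps by one observation. \emph{A point of $\DD_x$ is a
pair $(y,p)$ with $p:\iota y=\iota x$, and transport along $p$ already
identifies $\DD_y$ with $\DD_x$.} So any structure on the disks $\DD_y$ can be
moved to the single type $\DD_x$, without differentiating anything. We call
the result the \emph{germ} of the structure at $x$. Torsion-freeness says
that every germ is merely equal to the model germ. The germ is a function of
a structured pointed type, so it respects equalities of such types, and this
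gives the example. The universal property of $\Im$ enters only where we
refer to the differentials and formally \'etale maps of \cite{Che}. We carry
out that comparison in full and use no result of \cite{Che}.

One quantifier needs care. As printed, \cite[Definition 4.28]{Che} imposes a
condition on \emph{every} frame $\DD_x\simeq\DD_e$. The proof of
\cite[Theorem 4.31]{Che}, that left-invariant trivial structures are
torsion-free, checks \emph{one} frame at each point. The two conditions
differ, and that theorem fails for the first one (Example~\ref{ex}). We call
the second condition torsion-free and the first strictly torsion-free, and
we construct the moduli stack for both.

Several ingredients are borrowed. The definitions, and the formation of the
quotient as a sum over $\BAut(M)$, are those of \cite{Che}. Expressing
homogeneity by equalities of pointed types is standard; see
\cite{KECA,CBKB}. The fibers of $\iota$ are used as disks without a center in
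\cite[Section 4]{CR}, and Lemmas~\ref{connected} and \ref{etale}(a) are known
from \cite{RSS} and \cite{CR}. Our germs are an instance of the description
of jets by base change along $\iota$ in \cite{KS}; a description of
integrability by the jet comonad was proposed in \cite{nF}. What we add is the
treatment of torsion-freeness by transport and its agreement with
\cite{Che}. The two triviality theorems already had short proofs, and we
include them to make the argument complete.

\subsection*{Content}
\begin{itemize}
\item The formal disk bundle of a homogeneous type is trivial
  (Theorem~\ref{trivial}; \cite[3.12]{Che}).
\item The formal disk bundle of a $V$-manifold is locally trivial and has a
  classifying map (Theorem~\ref{manifold}; \cite[4.17]{Che}).
\item Restriction to a formal disk is computed by the germ
  (Proposition~\ref{compare}). This is the central step.
\item The trivial structure on a group is left-invariant, and
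  left-invariance implies torsion-freeness
  (Theorem~\ref{invariant}; \cite[4.30, 4.31]{Che}).
\item The main result, the construction of the moduli stacks, is
  Theorem~\ref{main} (\cite[4.33]{Che}).
\end{itemize}

\subsection*{Formalization}
Large parts of \cite{Che} are checked in Agda. The proofs below have not been
machine-checked.

\section{Modal homotopy type theory}

\subsection{Notation and preliminaries}

We assume univalence and propositional truncation $\|\_\|$, and leave universe
levels implicit. The word ``merely'' signals a truncation. We write
$p\cdot q$ for concatenation, $f(p)$ for the action of a map on an equality,
and $p_*$ for transport. An equality $(a,b)=(a',b')$ in a dependent sum is a
pair of equalities $p:a=a'$ and $p_*b=b'$.

By univalence we regard an equivalence $\alpha:X\simeq Y$ as an equality, so
$\alpha_*$ makes sense in any family over $\UU$. \emph{Equivalence induction}
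is the resulting principle that a statement about all such $Y$ and $\alpha$
need only be proved for $\id_X$. In the type $\UU_*:\equiv\sum_{A:\UU}A$ of
pointed types, an equality $(A,a)=(B,b)$ is a pair $(\alpha,q)$ with
$\alpha:A\simeq B$ and $q:\alpha(a)=b$.

Put $\BAut(X):\equiv\sum_{Y:\UU}\|Y\simeq X\|$. An \emph{action} of $\Aut(X)$
is a family over $\BAut(X)$. It acts by transport on its value at $X$, and its
\emph{homotopy quotient} is the sum of the family.

\subsection{Modalities}

\begin{axiom}\label{axiom}
We are given $\Im:\UU\to\UU$ and maps $\iota:A\to\Im A$ such that, for each
$B:\Im A\to\UU$, precomposition with $\iota$ is an equivalence
\[ \prod_{z:\Im A}\Im B(z)\;\longrightarrow\;\prod_{a:A}\Im B(\iota a). \]
\end{axiom}

An \emph{extension} of $g:A\to\Im B$ is a map $h:\Im A\to\Im B$ together with
$\eta:\prod_{a:A}h(\iota a)=g(a)$. By the axiom for a constant family, the type
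of extensions of $g$ is contractible. For $f:A\to B$, the map $\Im f$ with its
naturality 2-cell is the extension of $\iota\circ f$. We may therefore compute
with \emph{any} extension of $\iota\circ f$ in its place.

For $z:\Im A$, we denote the fiber of the unit and its projection by
\[ F_A(z):\equiv\sum_{y:A}(\iota y=z),\qquad u_z:F_A(z)\to A. \]
Transport in $F_A$ is given by $q_*(y,p)=(y,p\cdot q)$.

\begin{lemma}\label{connected}
The type $\Im F_A(z)$ is contractible for every $z:\Im A$.
\end{lemma}
\begin{proof}
The axiom gives $o:\prod_{z}\Im F_A(z)$ with $o(\iota y)=\iota(y,\refl)$. By
induction on $p$, we have $o(z)=\iota(y,p)$ for all $(y,p):F_A(z)$. Thus the
constant map at $o(z)$ and the identity both extend
$\iota:F_A(z)\to\Im F_A(z)$, so they are equal.
\end{proof}

\section{Disks and differentials}

\subsection{Formal disks}

\begin{definition}\label{disk}
\begin{enumerate}
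\item The \emph{formal disk} at $a:A$ is $\DD_a:\equiv F_A(\iota a)$. We view
  $\DD$ as a family over $\UU_*$. The \emph{formal disk bundle} is
  $T_\infty A:\equiv\sum_{a:A}\DD_a$, with its first projection.
\item Let $f:A\to B$ and let $(h,\eta)$ extend $\iota\circ f$. The \emph{fiber
  maps} of $f$ are
  \[ \bar f_z:F_A(z)\to F_B(hz),\qquad
     \bar f_z(y,p):\equiv\bigl(f(y),\eta_y^{-1}\cdot h(p)\bigr). \]
  The \emph{differential} at $a$ is
  $df_a:\equiv(\eta_a)_*\circ\bar f_{\iota a}:\DD_a\to\DD_{f(a)}$.
\end{enumerate}
\end{definition}

Explicitly, $df_a(y,p)=(f(y),\eta_y^{-1}\cdot h(p)\cdot\eta_a)$, which is the
differential of \cite{Che}. It does not depend on the extension.

\begin{lemma}\label{transport}
Transport in $\DD$ along $(\alpha,q):(A,a)=(B,b)$ is $q_*\circ d\alpha_a$. In
particular, the differentials of an equivalence are equivalences.
\end{lemma}
\begin{proof}
By induction on $\alpha$ and $q$, the claim is $d(\id)_a=\id$. This is the
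formula above for the extension $(\id,\refl)$.
\end{proof}

\begin{definition}
A \emph{homogeneous type} is a type $V$ with a point $e$, equivalences
$t_x:V\simeq V$, and equalities $p_x:t_x(e)=x$, for all $x:V$. We write
\[ \ell_x:\equiv(t_x,p_x):(V,e)=(V,x). \]
\end{definition}

\begin{theorem}\label{trivial}
For homogeneous $V$, there are equivalences $\psi_x:\DD_e\simeq\DD_x$ for all
$x:V$. Hence $V\times\DD_e\simeq T_\infty V$ over $V$.
\end{theorem}
\begin{proof}
Take $\psi_x:\equiv(\ell_x)_*$ and sum over $x$.
\end{proof}

By Lemma~\ref{transport}, $\psi_x=(p_x)_*\circ d(t_x)_e$. So this is the same
trivialization as in \cite{Che}.

\subsection{Formally \'etale maps}

\begin{definition}
A map $f:A\to B$ is \emph{formally \'etale} if its naturality square is a
pullback. With $(h,\eta)$ as in Definition~\ref{disk}, this says that
\[ A\to\sum_{z:\Im A}F_B(hz),\qquad a\mapsto(\iota a,f(a),\eta_a^{-1}) \]
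is an equivalence.
\end{definition}

If $\Im X$ is contractible, so are its identity types. Then each projection
$F_X(z')\to X$ is an equivalence. For $w:X$ and $z'\equiv\iota w$, we denote it
by $r_w:\DD_w\simeq X$. Lemma~\ref{connected} lets us use this for
$X\equiv F_A(z)$.

\begin{lemma}\label{etale}
\begin{enumerate}
\item A map is formally \'etale if and only if all its fiber maps are
  equivalences. In that case its differentials are equivalences.
\item The projection $u_z:F_A(z)\to A$ is formally \'etale. At
  $w\equiv(y,p)$, its differential satisfies $p_*\circ d(u_z)_w=r_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Under $A\simeq\sum_zF_A(z)$, the map in the definition is the sum of the
maps $\bar f_z$. A sum of maps over a fixed base is an equivalence exactly when
each of them is \cite[Theorem 4.7.7]{UFP}. A differential is a fiber map
followed by a transport.

(b) Put $X:\equiv F_A(z)$. Extend $\iota\circ u_z$ by the \emph{constant} map
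$h:\Im X\to\Im A$ at $z$, with $\eta_{(y,p)}:\equiv p^{-1}$. A constant map
sends every equality to $\refl$, so the fiber maps are
\[ F_X(z')\to X,\qquad
   ((y,p),\varepsilon)\mapsto\bigl(y,(p^{-1})^{-1}\cdot\refl\bigr)=(y,p). \]
These are the projections, hence equivalences. Finally,
$d(u_z)_w=(\eta_w)_*\circ r_w=(p^{-1})_*\circ r_w$.
\end{proof}

\section{Structures on $V$-manifolds}

Fix a homogeneous type $V$ with unit $e$.

\subsection{$V$-manifolds}

\begin{definition}
A \emph{$V$-manifold} is a type $M$ with formally \'etale maps $i:W\to V$ and
$j:W\to M$, where $j$ is surjective. A \emph{formal $\DD_e$-space} is a type $M$
such that $\prod_{x:M}\|\DD_x\simeq\DD_e\|$. For such a type, $x\mapsto\DD_x$
defines a map $\tau_M:M\to\BAut(\DD_e)$.
\end{definition}

By construction, $T_\infty M$ is the pullback along $\tau_M$ of the universal
bundle $\sum_{X:\BAut(\DD_e)}X$.

\begin{theorem}\label{manifold}
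For a $V$-manifold $M$, the pullback of $T_\infty M$ along $j$ is equivalent to
$W\times\DD_e$ over $W$, and $M$ is a formal $\DD_e$-space.
\end{theorem}
\begin{proof}
For $w:W$, Theorem~\ref{trivial} and Lemma~\ref{etale}(a) give
\[ \DD_e\simeq\DD_{i(w)}\simeq\DD_w\simeq\DD_{j(w)}. \]
Summing over $w$ proves the first claim. The second follows because every
$x:M$ is merely of the form $j(w)$.
\end{proof}

\subsection{$G$-jet-structures}

Fix a pointed connected type $\BG$ and a pointed map
$\chi:\BG\to\BAut(\DD_e)$. No truncation level is assumed. For a type $X$, put
\[ S(X):\equiv\sum_{g:\BG}(\chi(g)\simeq X). \]
Transport in $S$ along $\alpha:X\simeq Y$ is
$S(\alpha)(g,k)=(g,\alpha\circ k)$. The pointing of $\chi$ gives an element
$s_0:S(\DD_e)$.

\begin{definition}\label{structure}
The type of \emph{$G$-jet-structures} on a type $M$ is
\[ \Gstr(M):\equiv\prod_{x:M}S(\DD_x). \]
If all differentials of $f:N\to M$ are equivalences, the \emph{pullback} of
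$\Theta:\Gstr(M)$ is
\[ (f^*\Theta)(y):\equiv S(df_y)^{-1}\bigl(\Theta(f(y))\bigr). \]
The \emph{trivial structure} on $V$ is $\xi(x):\equiv S(\psi_x)(s_0)$. It is
\emph{left-invariant} if $t_x^*\xi=\xi$ for all $x:V$.
\end{definition}

For a formal $\DD_e$-space, distributing the product over the sum turns
$\Gstr(M)$ into the type of maps $\varphi:M\to\BG$ with a 2-cell
$\chi\circ\varphi\Rightarrow\tau_M$. The three notions above then become those
of \cite[4.22, 4.25, 4.24]{Che}, and left-invariance is \cite[4.29]{Che}.

Since $d(\id)=\id$, we have $\id^*\Theta=\Theta$. Equivalence induction
therefore gives, for $\alpha:N\simeq M$ and transport in the family $\Gstr$,
\begin{equation}\label{pull}
  \alpha^*=(\alpha^{-1})_*:\Gstr(M)\to\Gstr(N).
\end{equation}
So an equality $(N,\Theta')=(M,\Theta)$ of types with a structure is an
equivalence $\alpha:N\simeq M$ together with an equality
$\Theta'=\alpha^*\Theta$.

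\begin{definition}\label{tf}
Let $\Theta:\Gstr(M)$ and put $\xi_e:\equiv u_{\iota e}^*\xi$. A \emph{frame} at
$x:M$ is an equivalence $\omega:\DD_x\simeq\DD_e$. It is \emph{adapted} if
\[ \bigl\|(\omega^{-1})^*u_{\iota x}^*\Theta=\xi_e\bigr\|. \]
We call $\Theta$ \emph{torsion-free} if every point merely has an adapted
frame, and \emph{strictly torsion-free} if all frames at all points are adapted.
\end{definition}

The canonical cover of \cite{Che} is the type of all pairs $(x,\omega)$. Thus
strict torsion-freeness is the printed Definition 4.28 of that article.
Torsion-freeness is the same condition for \emph{some} trivializing cover: one
can take the cover by adapted frames.

We now give the description that avoids differentials.

\begin{definition}
Put $J(X):\equiv(X\to S(X))$ and $\Germ:\equiv\sum_{X:\UU}J(X)$. For
$\Theta:\Gstr(M)$ and $z:\Im M$, define $\Theta|_z:J(F_M(z))$ by
\[ \Theta|_z(y,p):\equiv S(p_*)(\Theta(y)), \]
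where $p_*:\DD_y\simeq F_M(z)$ is transport in $F_M$. The \emph{germ} of
$\Theta$ at $x:M$ and the \emph{model germ} are
\[ \gamma(M,\Theta,x):\equiv(\DD_x,\Theta|_{\iota x}):\Germ,
   \qquad \gamma_0:\equiv\gamma(V,\xi,e). \]
\end{definition}

\begin{proposition}\label{compare}
A frame $\omega$ at $x$ is adapted if and only if
$\|\omega_*(\Theta|_{\iota x})=\xi|_{\iota e}\|$, with transport taken in $J$.
Consequently, $\Theta$ is torsion-free if and only if
\[ \prod_{x:M}\|\gamma(M,\Theta,x)=\gamma_0\|. \]
\end{proposition}
\begin{proof}
When $\Im X$ is contractible, define
\[ c:J(X)\to\Gstr(X),\qquad c(s)(w):\equiv S(r_w)^{-1}(s(w)). \]
This is a product of equivalences, hence an equivalence. It commutes with
transport along any equivalence between such types, by equivalence induction
and because contractibility is a proposition.

For $w\equiv(y,p):F_M(z)$, Lemma~\ref{etale}(b) gives
\[ (u_z^*\Theta)(w)=S(d(u_z)_w)^{-1}(\Theta(y))
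   =S(r_w)^{-1}\bigl(S(p_*)(\Theta(y))\bigr)=c(\Theta|_z)(w). \]
Thus $u_z^*\Theta=c(\Theta|_z)$, and likewise $\xi_e=c(\xi|_{\iota e})$. By
\eqref{pull},
\[ (\omega^{-1})^*u_{\iota x}^*\Theta
   =\omega_*\bigl(c(\Theta|_{\iota x})\bigr)
   =c\bigl(\omega_*(\Theta|_{\iota x})\bigr). \]
Cancelling the equivalence $c$ proves the first claim. For the second, an
equality $\gamma(M,\Theta,x)=\gamma_0$ is exactly a frame $\omega$ with an
equality $\omega_*(\Theta|_{\iota x})=\xi|_{\iota e}$.
\end{proof}

\begin{theorem}\label{invariant}
\begin{enumerate}
\item If $\xi$ is left-invariant, it is torsion-free.
\item If $V$ is a set with a group structure and $t_x(y)\equiv xy$, then $\xi$
  is left-invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{pull}, left-invariance gives an equality $(V,\xi)=(V,\xi)$ over
$t_x$. Together with $p_x$, it gives $(V,\xi,e)=(V,\xi,x)$. Apply $\gamma$ and
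use Proposition~\ref{compare}.

(b) We have $\ell_{ax}=\ell_x\cdot(t_a,\refl)$ as equalities $(V,e)=(V,ax)$.
Indeed, both have underlying map $y\mapsto axy$, and the equalities of base
points agree because $V$ is a set. Transporting in the family $S\circ\DD$ over
$\UU_*$, and using Lemma~\ref{transport}, we get
\[ (t_a^*\xi)(x)=(t_a,\refl)_*^{-1}\bigl((\ell_{ax})_*s_0\bigr)
   =(\ell_x)_*s_0=\xi(x). \qedhere \]
\end{proof}

The equality of germs in (a) lies over $\psi_x$. So the adapted frame we have
found is $\psi_x^{-1}$, the one checked in the proof of
\cite[Theorem 4.31]{Che}. Other frames need not be adapted.

\begin{example}\label{ex}
The operation $\Im A:\equiv1$ satisfies Axiom~\ref{axiom}. Take
$V:\equiv\mathbb Z/3$ and $\BG:\equiv1$. The projections identify each disk in
$V$ with $V$. They identify $\psi_y$ with $t_y$, and transport in $F_V$ with the
identity. So $S(X)$ is $V\simeq X$, and $\xi|_{\iota e}$ is $y\mapsto t_y$. For the
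frame $\omega(y):\equiv-y$ at $e\equiv0$, we find
\[ \omega_*(\xi|_{\iota e})(0)=\omega\circ t_{\omega^{-1}(0)}=\omega
   \neq\id=\xi|_{\iota e}(0). \]
Hence $\xi$ is left-invariant but not strictly torsion-free.
\end{example}

\subsection{The moduli stacks}

\begin{theorem}\label{main}
Let $\Im$ be any modality, $V$ a homogeneous type, and
$\chi:\BG\to\BAut(\DD_e)$ a pointed map. Let $M$ be a formal $\DD_e$-space, for
instance a $V$-manifold. The moduli stacks of all, of torsion-free, and of
strictly torsion-free $G$-jet-structures on $M$ are, respectively,
\begin{align*}
 &\sum_{N:\BAut(M)}\Gstr(N),\\
 &\sum_{N:\BAut(M)}\ \sum_{\Theta:\Gstr(N)}\ \prod_{x:N}
    \|\gamma(N,\Theta,x)=\gamma_0\|,\\
 &\sum_{N:\BAut(M)}\ \sum_{\Theta:\Gstr(N)}\ \prod_{x:N}\
    \prod_{\omega:\DD_x\simeq\DD_e}
    \|\omega_*(\Theta|_{\iota x})=\xi|_{\iota e}\|.
\end{align*}
That is, each is the homotopy quotient of the corresponding type of structures
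on $M$ by $\Aut(M)$, where $\alpha$ acts by $(\alpha^{-1})^*$. In each of them, an
equality between points $(N',\Theta')$ and $(N,\Theta)$ is an equivalence
$\alpha:N'\simeq N$ with an equality $\Theta'=\alpha^*\Theta$.
\end{theorem}
\begin{proof}
The summands are defined for every type $N$, so they form families over
$\BAut(M)$. By Proposition~\ref{compare}, their values are the types of
structures named in the statement. The conditions imposed on $\Theta$ are
propositions, as is $\|N\simeq M\|$, so they do not affect equalities. The
descriptions of the action and of the equalities are now \eqref{pull}.
\end{proof}

By Proposition~\ref{compare}, the first and third types are the two moduli
spaces of \cite[Definition 4.33]{Che} as printed. The second is the variant for
the condition that is verified in \cite[Theorem 4.31]{Che}. For $M\equiv V$ a
group, it has the point $(V,\xi)$ by Theorem~\ref{invariant}.

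This completes the construction. We add a consequence, which is an abstract
form of the description of geometric structures by reductions in
Gelfand--Kazhdan formal geometry \cite[Section 3.1]{BK}. Let
\[ \BH:\equiv\sum_{\kappa:\Germ}\|\kappa=\gamma_0\|,\qquad
   Z:\equiv\sum_{z:\Im M}\|F_M(z)\|. \]
Thus $\BH$ deloops the automorphism group of the model germ, and $Z$ is the
image of $\iota:M\to\Im M$. Let $\pi:\BH\to\UU$ send a germ to its underlying
type.

\begin{corollary}
The type of torsion-free $G$-jet-structures on $M$ is equivalent to the type of
lifts of $F_M:Z\to\UU$ along $\pi:\BH\to\UU$.
\end{corollary}
\begin{proof}
Since $\sum_z(\iota y=z)$ is contractible for each $y$, the map
$\Theta\mapsto(z\mapsto\Theta|_z)$ is an equivalence
$\Gstr(M)\simeq\prod_{z:\Im M}J(F_M(z))$. We may restrict the product to $Z$,
because $X\times\|X\|\simeq X$ gives $J(X)\simeq(\|X\|\to J(X))$. As $M\to Z$ is
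surjective, Proposition~\ref{compare} identifies the torsion-free structures
with
\[ \prod_{z:Z}\ \sum_{s:J(F_M(z))}\|(F_M(z),s)=\gamma_0\|. \]
The inner sum is the fiber of $\pi$ over $F_M(z)$.
\end{proof}

\subsection*{Conclusion}

The moduli stack of torsion-free structures is cut out by one connected
component of the type of germs. Defining that component takes only transport
and the maps $\iota$. Its agreement with the original construction comes down to
Lemma~\ref{etale}(b), where $\Im$ of a disk inclusion is replaced by a constant
map. The comparison with classical moduli spaces in a specific geometric model
is left open in \cite{Che}, and we do not address it here.

\end{document}
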